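# A short proof of the extremal bound for subdivisions of complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_{s,t}^k$ be obtained from $K_{s,t}$ by replacing its edges with internally disjoint paths of length $k$. Janzer proved that $\mathrm{ex}(n,K_{s,t}^k)=O(n^{1+\frac{s-1}{sk}})$, settling a conjecture of Conlon, Janzer and Lee. We give a short, self-contained proof by counting walks. Its tools are the spectral theorem, Hölder's inequality and the union bound.

## 1. Introduction

Write $\mathrm{ex}(n,H)$ for the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. We prove Janzer's theorem [6] in the following form.

**Theorem 1.** *For all integers $s,t,k\ge 2$ and $n\ge1$,*
$$\mathrm{ex}(n,K_{s,t}^k)\le C_k\,(st)^7\,n^{1+\frac{s-1}{sk}},$$
*where $C_k$ depends only on $k$.*

**Previous work.** The exponent is best possible when $t$ is large in terms of $s$ and $k$, by a theorem of Bukh and Conlon [1]. Conlon, Janzer and Lee [3] conjectured the bound $O(n^{1+\frac{s-1}{sk}})$, proved it for $k=2$, and obtained $O(n^{1+\frac{s}{sk+1}})$ in general. Jiang and Qiu [10] proved the conjecture for $k=3,4$, and Janzer [6] proved it for all $k$.

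Janzer's proof classifies paths and spiders (subdivided stars) as *admissible* or *good* by a recursion with rapidly growing thresholds. It then has two parts.

- Paths that are not good are controlled by importing the main technical lemma on longer subdivisions from [3, Section 6].
- Spiders that are not good are controlled separately for each vector of leg lengths. This takes a cleaning process, an extraction of disjoint spiders and a parity-dependent procedure for lengthening legs. Spiders with two legs of length one need a further argument.

Later work uses the same framework. This includes the extensions by Jiang and Qiu [11] and by Jiang and Longbrake [9], and the path lemma in the recent proof of the rational exponents conjecture [2]. I know of no earlier proof of Janzer's theorem that avoids it.

**What is new.** The proof below replaces both parts, including the imported one. It does not classify paths or spiders, and it has no induction, no hierarchy of constants and no parity cases. It rests on two facts about a $K_{s,t}^k$-free graph on $n$ vertices.

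1. If the maximum degree is $\Delta$, there are $O(n\Delta^k)$ closed walks of length $2k$ (Lemma 2). The idea is to rotate a random closed walk by one step.
2. If at most $D^k$ closed walks of length $2k$ start at each vertex, there are $O(nD^{ks})$ homomorphic copies of $K_{s,2}^k$ (Lemma 3). The idea is that degenerate copies are controlled by shorter walks, to which Hölder's inequality applies.

Comparing the second count with the usual convexity lower bound gives the theorem. The explicit polynomial dependence on $s$ and $t$, which is not in [6], is a by-product.

**Ideas used from elsewhere.** Janzer [7] showed that if there are far more than $n\Delta^k$ closed $2k$-walks, then almost all of them are cycles, and he used this to find theta graphs. Related inequalities appear in [8, 12]. We reprove the version we need in (4). For $k=2$, Conlon and Lee [4] showed that an excess of $4$-cycles forces subdivisions. Joining branch vertices greedily through pairs with many disjoint paths is standard; see [3]. The first step of Section 5 is a form of the Erdős–Simonovits regularisation argument [5]. No result from these papers is assumed.

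**Notation.** Throughout, $s,t,k\ge2$ and
$$H=K_{s,t}^k,\qquad h=kst,\qquad \alpha=\frac{s-1}{sk}.$$
Note that $|V(H)|=s+t+(k-1)st\le h$ and $\frac1{2k}\le\alpha<1$.

## 2. Walk counts

Call $(a_m)_{m\ge0}$ a *moment sequence* if $a_m=\sum_i c_i\lambda_i^m$ for finitely many reals $\lambda_i$ and weights $c_i\ge0$, where $0^0=1$. If $b,b'\ge0$ are even and $m=(1-\theta)b+\theta b'$ with $0\le\theta\le1$, then Hölder's inequality gives $|a_m|\le a_b^{1-\theta}a_{b'}^{\theta}$. Taking $(b,b')=(0,2k)$ and $(b,b')=(2,2k-2)$ respectively, we get
$$a_m\le a_0^{\,1-m/2k}\,a_{2k}^{\,m/2k}\qquad(0\le m\le 2k),\tag{1}$$
$$a_m\,a_{2k-m}\le a_2\,a_{2k-2}\qquad(2\le m\le 2k-2).\tag{2}$$

In a given graph, let $w_m(u,v)$ be the number of walks of length $m$ from $u$ to $v$. Let $f_1,\dots,f_n$ be a real orthonormal eigenbasis of the adjacency matrix, with eigenvalues $\lambda_1,\dots,\lambda_n$. Then $w_m(u,v)=\sum_i\lambda_i^mf_i(u)f_i(v)$. So each of
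$$w_m(x,x),\qquad \sum_x w_m(x,x),\qquad \sum_{u,v}w_m(u,v)$$
is a moment sequence in $m$. Multiplying out also gives
$$\sum_{u,v}w_{m_1}(u,v)\cdots w_{m_s}(u,v)=\sum_{i_1,\dots,i_s}\Big(\sum_u f_{i_1}(u)\cdots f_{i_s}(u)\Big)^2\lambda_{i_1}^{m_1}\cdots\lambda_{i_s}^{m_s}.$$
Hence the following are moment sequences too:
$$N_m=\sum_{u,v}w_m(u,v)^s,\qquad B_m=\sum_{u,v}w_m(u,v)\,w_{2k}(u,v)^{s-1}.\tag{3}$$

## 3. Closed walks

**Lemma 2.** *If $G$ is an $H$-free graph with $n$ vertices and maximum degree at most $\Delta$, then*
$$T:=\sum_x w_{2k}(x,x)\le n\,(2k^2h^3\Delta)^k.$$

**Proof.** Assume $T>0$. Let $x_0x_1\dots x_{2k-1}x_0$ be a uniformly random closed walk, with indices modulo $2k$. Its distribution is invariant under rotation. Let $p$ be the probability that $x_0,\dots,x_{2k-1}$ are not all distinct.

*Upper bound on $p$.* Consecutive vertices are distinct. For $2\le m\le 2k-2$, the number of closed walks with $x_0=x_m$ is
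$$\sum_x w_m(x,x)\,w_{2k-m}(x,x)\le\sum_x w_2(x,x)\,w_{2k-2}(x,x)\le\Delta\, n^{1/k}\,T^{1-1/k}.$$
Here we used (2), then $w_2(x,x)\le\Delta$, and then (1) for the sequence $\sum_xw_m(x,x)$. There are at most $2k^2$ pairs of indices, so
$$p\le 2k^2\Delta\,(n/T)^{1/k}.\tag{4}$$

*Lower bound on $p$.* Let $\mu$ be the distribution of the pair $(x_0,x_k)$. Given this pair, the two halves of the closed walk are independent and uniformly random.

Pick $(u,v)$ according to $\mu$, and then pick independent uniformly random walks $W_1,\dots,W_h$ of length $k$ from $u$ to $v$. For $i\ne j$, the walk $W_i$ followed by the reverse of $W_j$ is a uniformly random closed walk. So the event $\mathcal E$ that $W_1,\dots,W_h$ are internally disjoint paths fails with probability at most $h^2p$.

Call a pair of vertices *rich* if it is joined by $h$ internally disjoint paths of length $k$. We have just shown that a pair with distribution $\mu$ fails to be rich with probability at most $h^2p$.

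For $1\le i\le s$, let $y_i$ be the vertex following $u$ on $W_i$. For $1\le j\le t$, let $z_j$ be the vertex preceding $v$ on $W_{s+j}$. In the closed walk formed by $W_i$ and $W_{s+j}$, the vertices $y_i$ and $z_j$ occupy positions $1$ and $k+1$. By rotation invariance, **each pair $(y_i,z_j)$ also has distribution $\mu$.**

Thus, with probability at least $1-(1+st)h^2p\ge1-h^3p$, the event $\mathcal E$ holds and all $st$ pairs $(y_i,z_j)$ are rich.

Suppose this happens. The vertices $y_1,\dots,y_s,z_1,\dots,z_t$ are distinct, since they are interior vertices of different paths among $W_1,\dots,W_h$. Join the pairs $(y_i,z_j)$ one at a time by paths of length $k$. At each step fewer than $h$ vertices are in use, counting all the $y_i$ and $z_j$. So one of the $h$ internally disjoint paths for the current pair has no used vertex in its interior, and we choose that path. This builds a copy of $H$, which is impossible.

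Therefore $p\ge h^{-3}$, and the lemma follows from (4). ∎

## 4. Homomorphic copies of $K_{s,2}^k$

**Lemma 3.** *Let $G$ be an $H$-free graph with $n$ vertices, and let $D>0$. If $w_{2k}(x,x)\le D^k$ for every vertex $x$, then*
$$N:=\sum_{u,v}w_{2k}(u,v)^s\le n\,(h^4D)^{ks}.$$

**Proof.** Assume $N>0$ and put $\eta=(nD^{ks}/N)^{1/2k}$. We must show that $\eta\ge h^{-2s}$, so we may assume $\eta\le1$.

By (1), every vertex $x$ satisfies
$$w_m(x,x)\le D^{m/2}\qquad(0\le m\le2k).\tag{5}$$
The sequences in (3) have $B_{2k}=N_{2k}=N$, $B_0\le nD^{k(s-1)}$ and $N_0=n$. So (1) also gives
$$D^{m/2}B_{2k-m}\le\eta^mN,\qquad D^{ms/2}N_{2k-m}\le\eta^mN\qquad(0\le m\le 2k).\tag{6}$$

The graph $\Theta=K_{s,2}^k$ consists of two *poles* joined by $s$ internally disjoint paths of length $2k$. A homomorphism $\Theta\to G$ is a pair $(u,v)$ together with $s$ walks of length $2k$ from $u$ to $v$. There are $N$ such homomorphisms. Let $\varphi$ be a uniformly random one.

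**Claim.** *For distinct vertices $y,z$ of $\Theta$, we have $\Pr[\varphi(y)=\varphi(z)]\le\eta^{1/s}$.*

*Case 1: $y$ and $z$ lie on the same one of the $s$ paths, poles included.* Let $m\ge1$ be their distance along this path. If $\varphi(y)=\varphi(z)$, the corresponding walk contains a closed walk of length $m$ at a prescribed position. Cutting it out leaves one of the configurations counted by $B_{2k-m}$. By (5), there are at most $D^{m/2}$ ways to put it back. By (6), the probability is at most $\eta^m\le\eta^{1/s}$.

*Case 2: $y$ and $z$ are interior vertices of different paths.* By the symmetry between the poles, we may assume that $y$ is at distance $m$ from the first pole, where $1\le m\le k$.

The poles are mapped to $(u,v)$ with probability $w_{2k}(u,v)^s/N$. Given this, $\varphi(y)$ and $\varphi(z)$ are independent. So they coincide with conditional probability at most
$$M(u,v):=\max_x\Pr[\varphi(y)=x\mid u,v]=\max_x\frac{w_m(u,x)\,w_{2k-m}(x,v)}{w_{2k}(u,v)}.$$
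Since $s\ge2$ and $2m\le 2k$, inequality (5) gives, for every $x$,
$$\sum_u w_m(u,x)^s\le\Big(\sum_u w_m(u,x)^2\Big)^{s/2}=w_{2m}(x,x)^{s/2}\le D^{ms/2}.$$
Bounding the maximum in $M^s$ by a sum and using (6), we obtain
$$(\mathbb E M)^s\le\mathbb E[M^s]\le\frac1N\sum_{u,x,v}w_m(u,x)^s\,w_{2k-m}(x,v)^s\le\frac{D^{ms/2}N_{2k-m}}{N}\le\eta^m\le\eta.$$
This proves the claim.

Let $S=K_{s,1}^k$ be the spider with $s$ legs of length $k$. Then $\Theta$ consists of two copies of $S$ glued along their leaves, and $H$ consists of $t$ copies glued in the same way. Given the images of these $s$ leaves, the restrictions of $\varphi$ to the two spiders are independent and uniformly random.

Sample the images of the leaves with the distribution they have under $\varphi$. Then choose $t$ independent uniformly random homomorphisms $S\to G$ with these leaf images. Together they form a homomorphism $\psi:H\to G$, and its restriction to any two of the spiders is distributed as $\varphi$.

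Any two vertices of $H$ lie in the union of two of the spiders. By the claim, $\psi$ identifies them with probability at most $\eta^{1/s}$. Since $G$ is $H$-free, $\psi$ is never injective. The union bound gives $1\le h^2\eta^{1/s}$, as required. ∎

## 5. Proof of Theorem 1

Fix $n_0$. Among all $H$-free graphs with between $1$ and $n_0$ vertices, choose $G$ maximising $e(G)/|V(G)|^{1+\alpha}$. It suffices to bound this ratio by $C_k(st)^7$. Let $G$ have $n$ vertices and average degree $d$, where we may assume $d>0$. Put $q=18^{2k}$, so that $q^\alpha\ge18$.

**Step 1: any set $X$ of at most $n/q$ vertices meets at most half of the edges.** We may assume $X\neq\emptyset$, so $n\ge q$. Partition $V(G)$ into sets $V_1,\dots,V_q$ of size at most $2n/q$. Every edge meeting $X$ lies inside some $X\cup V_i$. By the choice of $G$, each of these sets spans at most $(3/q)^{1+\alpha}e(G)$ edges. The total is at most $9q^{-\alpha}e(G)\le e(G)/2$.

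**Step 2: removing atypical vertices.** At most $n/(2q)$ vertices have degree greater than $2qd$. Delete all edges at these vertices. By Lemma 2, the resulting graph satisfies
$$\sum_x w_{2k}(x,x)\le n\,(4qk^2h^3d)^k=n\Big(\frac D{2q}\Big)^k,\qquad\text{where } D:=8q^2k^2h^3d.$$
So at most $n/(2q)$ of its vertices have $w_{2k}(x,x)>D^k$. Delete all edges at these vertices too.

We are left with an $H$-free graph $G'$ on the same $n$ vertices in which $w_{2k}(x,x)\le D^k$ for every $x$. By Step 1, its average degree is at least $d/2$.

**Step 3: counting in $G'$.** The moment sequence $a_m=\sum_{u,v}w_m(u,v)$ has $a_0=n$ and $a_1\ge nd/2$. So $a_{2k}\ge n(d/2)^{2k}$ by (1). Convexity and Lemma 3 now give
$$n^2\left(\frac{(d/2)^{2k}}{n}\right)^{s}\le\sum_{u,v}w_{2k}(u,v)^s\le n\,(h^4D)^{ks}.$$
Taking $(ks)$-th roots yields $d^2/4\le h^4D\,n^{\alpha}$, that is, $d\le32q^2k^2h^7n^\alpha$. Hence
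$$e(G)=\frac{dn}2\le16q^2k^9\,(st)^7\,n^{1+\alpha}.$$
This proves Theorem 1 with $C_k=16\cdot18^{4k}k^9$. ∎
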